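# Origin of the history-independent decay time in field-induced aging of glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a bias field sweep at mK temperatures, the excess dielectric response of glasses contains a logarithmic decay whose decay time depends neither on temperature nor on the sweep. Ludwig and Osheroff ascribed it to structural rearrangements beyond the tunneling model. We solve the kinetics of the dipole gap theory exactly for repeated sweeps of any shape and strength. If a sweep resets the slow tunneling states, the response measured from its value before the sweep is $A\ln(t_r/t)$, where $t_r$ is the rest time between sweeps. Ordinary level crossings suffice for such a reset. We obtain a closed law for incomplete resets and derive the empirical formula of Ludwig and Osheroff, including its constant slope. Conversely, in a scale-free ensemble with any distribution of tunneling splittings, a decay time independent of temperature and field must be proportional to $t_r$. Varying $t_r$ would test whether this explains the measured times.

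---

In the tunneling model [1], the low-energy excitations of a glass are tunneling states (TSs) in double wells. Each has an asymmetry $\Delta$ and a tunneling splitting $\Delta_0\propto e^{-\lambda}$, with density $P_0\,d\Delta\,d\lambda$. Their interaction $J\sim U_0/r^3$ correlates slow TSs with fast neighbors and lowers the dielectric constant. A bias field destroys this "dipole gap", which then recovers logarithmically in time [2,3].

Ludwig *et al.* [4] raised a field to $F$ within a sweep time $t_s$, held it for a waiting time $t_w$, and removed it again. They described the subsequent response by $\delta\varepsilon/\varepsilon=A\ln(\tau_0/t)$ and identified relaxation and non-adiabatic driving as its sources. Ludwig and Osheroff [5,6] then found a third contribution, summarized by

$$\ln\tau_0=(1-\alpha)\ln[\xi(T)\,t_s/F]+\alpha\ln\tilde\tau_0 . \tag{1}$$

For Mylar, $\alpha\simeq0.6$ above $F_c\simeq1.5$ MV/m, and $\tilde\tau_0\simeq4.7\times10^3$ s at both 10 and 20 mK. For BK7 the new contribution dominates, with $\tau_0=7100\pm500$ s for all sweep times. They postulated that the slope $A$ does not depend on which process acts. They interpreted $\tilde\tau_0$ as the longest tunneling time of field-induced rearrangements, and presented this as a scenario still to be worked out.

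The full aging law $\ln(1+t_w/t)$ of Amir, Oreg and Imry [7] describes Mylar at long waiting times, but its decay time is $t_w$. The same authors summed the linear response to a train of pulses [8]. Grenet and Delahaye showed that certain characteristic times of electron glasses are fixed by the measuring protocol [9], and rejuvenation by strong perturbations is familiar from polymers [10]. Here we combine these ideas with the nonlinear kinetics of the dipole gap to derive Eq. (1) and determine $\tilde\tau_0$. The essential point is that $\delta\varepsilon$ is counted from its value before the sweep [4], which need not be the equilibrium value.

As in Ref. [3], we work to first order in $P_0U_0$ and consider pairs with $|J|$ above a cutoff of order $k_BT$. A pair consists of a fast "probe", with asymmetry $x$ and tunneling splitting $D$, and a slow partner in well $m=\pm1$. Without the tunneling of the partner, its Hamiltonian is

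$$H=\tfrac12(y+Jm)\,\sigma_z+\tfrac12D\,\sigma_x+\tfrac12zm .$$

Here $y=x+\phi_1$ and $z=\Delta+\phi_2$, where the $\phi_i=\mathbf p_i\cdot\mathbf F$ are at most $\Phi=pF$ in magnitude. The probe stays in equilibrium. Its splitting, free energy and resonant susceptibility are

$$E_m=\sqrt{(y+Jm)^2+D^2},\qquad f_m=-k_BT\ln\Big(2\cosh\frac{E_m}{2k_BT}\Big),\qquad \chi_m=\frac{p_\parallel^2D^2}{2E_m^3}\tanh\frac{E_m}{2k_BT}.$$

The probability $n$ of $m=+1$ obeys

$$\dot n=-(uR+B)(n-n_{\rm eq}),\qquad n_{\rm eq}=\frac1{1+e^{h/k_BT}}, \tag{2}$$

with $u=\Delta_0^2$ and $h=z+f_+-f_-$. The function $R>0$ may depend in any way on the momentary field and on the pair parameters other than $u$. It includes phonons, interaction-mediated relaxation and incoherent level crossings. The rate $B\ge0$ is independent of $u$ and vanishes at zero field. It represents a path through further wells that the field opens, as envisaged in Ref. [5].

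Let identical sweeps be separated by a rest time $t_r$, and let the last one end at $t=0$. In the periodic state the value before a sweep equals the value at $t=t_r$. Since $d\lambda\propto du/u$, we have for $0<t\le t_r$

$$\frac{\delta\varepsilon}{\varepsilon}=\int dw\,Y(t),\qquad Y(t)=\int_0^\infty\frac{du}{u}\,[n(t)-n(t_r)] .$$

The weight $dw$ is $(\chi_+-\chi_-)/\varepsilon_0\varepsilon$ at zero field times the pair density $\tfrac12P_0^2\,d^3r\,dx\,d\Delta\,dD/D$, averaged over orientations. Extending $u$ to infinity is permissible when $t$ far exceeds the shortest relaxation time.

Equation (2) is solved by introducing a material time [11]. Let $R_0$ and $n_0$ be the zero-field values of $R$ and $n_{\rm eq}$. We label each past instant $t'<0$ by

$$\tau=\frac1{R_0}\int_{t'}^0R\,dt'' ,$$

which is the time at zero field that would produce as much relaxation. With $\gamma=uR_0$, $S=\exp(-\int_{t'}^0B\,dt'')$ and $g_0=n_{\rm eq}(t')-n_0$, integration of Eq. (2) gives $n(0)-n_0=-\int g_0\,d(Se^{-\gamma\tau})$. Define

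$$g(\tau)=S(\tau)g_0(\tau)-\int_0^\tau g_0\,dS .$$

This is a weighted mean of values of $g_0$, so $n_0+g$ lies in $[0,1]$. It equals $g_0$ if $B=0$. Because $dg=S\,dg_0$, integration by parts yields

$$n(t)-n_0=\gamma\int_0^\infty d\tau\,g(\tau)\,e^{-\gamma(t+\tau)} .$$

The integral over $du/u=d\gamma/\gamma$ converges absolutely and gives the exact result

$$Y(t)=\int_0^\infty d\tau\,g(\tau)\left[\frac1{t+\tau}-\frac1{t_r+\tau}\right]. \tag{3}$$

The kernel in Eq. (3) is positive and integrates to $\ln(t_r/t)$. We say that a sweep *resets* the partner if $g$ has a constant value $g_*$ on a long interval $\tau_1<\tau<\tau_2$. Outside this interval $|g-g_*|\le1$. The kernel integrates to at most $\ln(1+\tau_1/t)$ below the interval and at most $\ln(1+t_r/\tau_2)$ above it. Therefore

$$\left|Y(t)-g_*\ln\frac{t_r}{t}\right|\le\frac{\tau_1}{t}+\frac{t_r}{\tau_2}. \tag{4}$$

This limit carries over to the ensemble by dominated convergence, since $|Y|\le\max|g|\,\ln(t_r/t)$ and $\int|dw|\max|g|$ is finite. To see the latter, note that the field shifts $h$ by at most $2\Phi$, so $\int d\Delta\,\max|g|\le4\Phi$. The integral of $|\chi_+-\chi_-|$ over $dx\,dD/D$ grows only logarithmically with $|J|$, whereas $d^3r\propto dJ/J^2$. For $\tau_1\ll t$ and $t_r\ll\tau_2$ we thus obtain

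$$\frac{\delta\varepsilon}{\varepsilon}=A\ln\frac{t_r}{t},\qquad A=\int dw\,g_* . \tag{5}$$

The rates, and with them $T$, $F$, $t_s$ and $t_w$, have dropped out of the decay time. TSs slower than $t_r$ are as far from equilibrium before the sweep as after it, so they are invisible.

The leading correction comes from the end of the ramp, $\tau<\tau_1$. By Eq. (3) it is $(1/t-1/t_r)\int dw\int_0^{\tau_1}(g-g_*)\,d\tau$. For a linear ramp the double integral is proportional to $t_s$. To first order the correction therefore shifts $t$ and $t_r$ by a fixed multiple of $t_s$. This is the form of the shift $t\to t+0.4\,t_s$ that collapses the BK7 curves in Ref. [5].

Equation (5) is not restricted to two wells. Consider any finite cluster with zero-field rate matrix $uL$ and state susceptibilities $\boldsymbol\chi$. Suppose that the sweep leaves its probability vector within $\ell^1$ distance $Ce^{-u\Lambda}$ of a vector $\mathbf n_*$ independent of $u$. Frullani's integral gives

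$$\int_0^\infty\frac{du}{u}\,\boldsymbol\chi\cdot(e^{uLt}-e^{uLt_r})\,\mathbf n_*=\boldsymbol\chi\cdot(\mathbf n_*-\mathbf n_\infty)\ln\frac{t_r}{t},$$

where $\mathbf n_\infty=\lim_{t\to\infty}e^{Lt}\mathbf n_*$. Stochastic matrices are contractions, so $\|e^{uLt}-e^{uLt_r}\|_1\le u\|L\|_1t_r$. The incomplete reset hence contributes at most $C\|\boldsymbol\chi\|_\infty\|L\|_1\,t_r/\Lambda$.

Two processes reset a partner. The first is a structural path with $\int B\,dt\gg1$. It drives $S$ to zero, so that $g$ is constant at all larger $\tau$ and $\tau_2=\infty$.

The second is an ordinary level crossing, passed at a rate $v\sim\Phi/t_s$. For a dephasing rate $\kappa\gg\Delta_0/\hbar$ and detuning $h$, the relaxation rate is $uR=\Delta_0^2\kappa/(h^2+\hbar^2\kappa^2)$. Its time integral is $\pi\Delta_0^2/\hbar v$ [12]. The crossing thus occupies a material time

$$\tau_x=\frac{\pi}{\hbar vR_0}\propto\frac{t_s}{F}, \tag{6}$$

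multiplied by the squared overlap of the initial and final probe states. If the resonance is narrow compared with $k_BT$, then $g$ is constant throughout this time. The ac driving of Ref. [4] likewise equalizes the two wells.

One might fear that partners with larger $\Delta_0$, for which the rate equation fails at the crossing, escape the reset by adiabatic passage. With Markovian dephasing they do not. For $\hbar=1$ the Bloch equations are

$$\dot r_1=-hr_2-\kappa r_1,\qquad \dot r_2=hr_1-\Delta_0r_3-\kappa r_2,\qquad \dot r_3=\Delta_0r_2 .$$

Put $M^2=\Delta_0^2+\kappa^2$ and $\beta=\kappa\Delta_0/2M^2\le\frac14$. Using the cross-term device of Ref. [13], let $V=|\mathbf r|^2+2\beta r_2r_3$, which lies between $\frac34|\mathbf r|^2$ and $\frac54|\mathbf r|^2$. We always have $d|\mathbf r|^2/dt=-2\kappa(r_1^2+r_2^2)$. For $|h|\le M$, Young's inequality gives

$$\frac{d(r_2r_3)}{dt}=hr_1r_3-\kappa r_2r_3+\Delta_0(r_2^2-r_3^2)\le\frac{M^2}{\Delta_0}(r_1^2+r_2^2)-\frac{\Delta_0}{2}r_3^2 .$$

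Hence $\dot V\le-\beta\Delta_0|\mathbf r|^2\le-\frac45\beta\Delta_0V$ for a time $2M/v$. Outside this interval $|\mathbf r|$ cannot grow. Restoring $\hbar$, the polarization left after the crossing obeys

$$|\mathbf r|\le\sqrt{\tfrac53}\,\exp\left[-\frac{2\kappa\Delta_0^2}{5v\sqrt{\Delta_0^2+\hbar^2\kappa^2}}\right]. \tag{7}$$

The bound decreases with $\Delta_0$. It is small once $\Delta_0^2\gg\hbar v$ and $\Delta_0/v\gg1/\kappa$.

Next we evaluate $A$ for resets by crossings, to leading order in $\ln(\Phi/k_BT)$. The relevant range is $k_BT\ll D\ll|J|\ll\Phi$. Take $J>0$ and a probe with $x\simeq-J$; the other cases follow by symmetry. Then $\chi_-$ is negligible and $\int dx\,\chi_+=p_\parallel^2$. In the $(y,z)$ plane there are three resonance curves:

- On $z=\max[-J,\min(y,J)]$ the two ground levels cross, and $n$ is reset to $\frac12$.
- On $z=\max(|y|,J)$ the ground level of $m=+1$ meets the excited level of $m=-1$, and $n$ is reset to $0$.
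- On $z=-\max(|y|,J)$ the roles are exchanged, and $n$ is reset to $1$.

The field moves the pair along a ray from $(-J,\Delta)$ in the direction $(\phi_1,\phi_2)$. The last reset occurs on the first curve that this ray meets. For $|\Delta|>J$ this can only be an outer curve, which restores equilibrium. For $|\Delta|<J$ we have $n_0=0$, so $g_*=\frac12$ if the middle curve comes first and $g_*=0$ otherwise.

The middle curve comes first for all such $\Delta$ if $\phi_2<0$, for a fraction $1-\phi_2/\phi_1$ of them if $0<\phi_2<\phi_1$, and for none otherwise. If the signs of the dipoles are random and independent of $J$, then

$$\Big\langle\int d\Delta\,g_*\Big\rangle=qJ,\qquad q=\tfrac12+\tfrac14\big\langle\max(0,1-|\phi_2/\phi_1|)\big\rangle .$$

Complete equilibration at the maximal field would instead give $\langle h(0)-h(F)\rangle=J$. The remaining integral $\int d^3r\,|J|\ln(|J|/k_BT)$ equals $\frac{2\pi}3U_0\ln^2(\Phi/k_BT)$. Consequently

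$$A=qA_0,\qquad \tfrac12\le q\le\tfrac34, \tag{8}$$

where $A_0\propto P_0^2U_0p^2\ln^2(\Phi/k_BT)$ is the usual dipole gap slope [3,4]. This is the dependence on temperature and field that Ref. [5] had to assume for the new process.

We now drop the condition $t_r\ll\tau_2$. Let $B=0$, and let $g=g_*$ during a sweep of material length $\tau_p$. For one dominant crossing on each ramp, $\tau_p=2\tau_x$. Then $g$ has period $\theta=\tau_p+t_r$, and Eq. (3) gives $Y=g_*G$ with

$$G(t)=\sum_{j\ge0}\ln\frac{(t+\tau_p+j\theta)(t_r+j\theta)}{(t+j\theta)(t_r+\tau_p+j\theta)}
=\ln\frac{\Gamma(t/\theta)}{\Gamma\big((t+\tau_p)/\theta\big)\,\Gamma(t_r/\theta)} . \tag{9}$$

The second form follows from Euler's product for the Gamma function. For $t\ll\tau_p,t_r$, the reflection formula gives $G=\ln(\tau_0/t)$ with

$$\tau_0=\frac{\tau_p+t_r}{\pi}\,\sin\frac{\pi\tau_p}{\tau_p+t_r}. \tag{10}$$

Equation (9) reduces to the full aging law of Ref. [7] for $t_r\to\infty$ and to Eq. (5) for $\tau_p\to\infty$. The decay time is symmetric in $\tau_p$ and $t_r$ and is shorter than either.

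Pairing neighboring factors in Eq. (9) shows that $G<\ln(1+\tau_p/t)$. Since the kernel is positive, $|Y|\le G\max|g|$ for any sweep with $B=0$. Pairs that undergo no reset therefore stop contributing once $t$ exceeds their short $\tau_p$. The function $\ln(1+\tau_p/t)$ is also the response to a *first* sweep applied in equilibrium. That curve must lie above all later ones in the periodic state, with the same slope and a longer decay time.

Equation (1) follows when only part of the ensemble saturates. For a pair whose crossings have $t\ll\tau_p\ll t_r$, Eqs. (3) and (9) give

$$Y=g_*\ln(\tau_p/t)+g_\infty\ln(t_r/\tau_p).$$

Here $g_\infty=0$ without a structural path. If such a path closes before the final crossing, $g_\infty$ is the value it leaves behind, and $\tau_p$ counts only that crossing. Pairs with a saturated reset obey the same formula with $g_\infty=g_*$. If every pair belongs to one of these classes, integration gives $\delta\varepsilon/\varepsilon=A\ln(\tau_0/t)$ with

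$$\ln\tau_0=\frac1A\int dw\,(g_*-g_\infty)\ln\tau_p+\alpha\ln t_r,\qquad \alpha=\frac1A\int dw\,g_\infty . \tag{11}$$

By Eq. (6) this is Eq. (1), with $\xi t_s/F$ a weighted geometric mean of $\tau_p$ and with $\tilde\tau_0=t_r$. The slope contains only $g_*$, because the last reset erases the effect of earlier ones on all sufficiently fast partners. This explains why the processes appear to exclude one another. A temperature factor common to all $\tau_p$ enters with the same exponent $1-\alpha$ as $t_s/F$, as observed in Mylar.

We will now show that a longest tunneling time cannot take the place of $t_r$ unless a further energy scale is present. Allow an arbitrary distribution $\rho(u)$, with or without a cutoff. Multiply all other energies of the defects, together with $k_BT$ and $\Phi$, by a factor $b$, and assume three things:

1. The weight $dw$ changes at most by a constant factor. The weight used above is invariant.
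2. The zero-field rate scales as $R_0\to b^sR_0$ with $s\ne0$. One-phonon relaxation has $s=1$, and the interaction-mediated rate of Ref. [4] has $s=-1$.
3. The state $g_*$ left by the process is unchanged. It may depend on $u$ in any way.

The contribution of the process is

$$\int dw\int du\,\rho(u)\,g_*\,(e^{-uR_0t}-e^{-uR_0t_r}).$$

It keeps its shape if $t$ and $t_r$ are also multiplied by $b^{-s}$. Hence

$$\tilde\tau_0(bT,\,bF,\,b^{-s}t_r)=b^{-s}\,\tilde\tau_0(T,F,t_r). \tag{12}$$

If $\tilde\tau_0$ is independent of $T$ and $F$, Eq. (12) forces $\tilde\tau_0\propto t_r$. If it is instead set by a cutoff and is independent of $t_r$, it must change by $2^{-s}$ when $T$ and $F$ are doubled. Tunneling alone does not give a constant time, because its rate depends on the energy released.

The Mylar data bear on this directly. At fixed $t_s/F$, Eq. (6) also changes by $2^{-s}$ when $T$ and $F$ are doubled, so with a cutoff all decay times would change by the same factor. The measured factor is $1.8$ at low fields but $1.8^{0.4}$ at high fields [5]. A cutoff could account for this only if one of the three assumptions fails, for example through a crossover between the two relaxation laws.

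For BK7, $p\sim1$ D and $F=0.4$ MV/m give $\Phi/k_B\simeq0.1$ K. A typical one-phonon coefficient for oxide glasses, $10^8\ {\rm K^{-3}s^{-1}}$, gives $R_0\lesssim10^7\ {\rm K^{-2}s^{-1}}$ for partner energies up to $\Phi$. Equation (6) then yields $\tau_x\gtrsim4\times10^5\,t_s$. This exceeds 7100 s about sixtyfold already at $t_s=1$ s, although small overlaps and other relaxation channels reduce the margin. The slowest partners that matter have $\Delta_0/k_B\sim4\ \mu$K, for which Eq. (7) requires $1/\kappa\lesssim4\times10^{-5}\,t_s$.

Under these conditions the standard model gives a decay time independent of the sweep, with no new process. It requires TSs far below the cutoff of 1.6 mK inferred in Ref. [5]. That inference rested partly on the missing sweep dependence, which Eq. (5) explains. It also rested on a low-temperature saturation of $\varepsilon$, for which nuclear quadrupole interactions have since been proposed as a cause [14].

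The identification with the experiments remains a prediction, because Refs. [4,5] do not state $t_r$ and we could not consult Ref. [6]. For BK7 it implies a rest time of about two hours. Reference [4] reports that enough time was left between runs to reproduce the starting conditions, but a periodic state is reproducible without being in equilibrium. It also notes that the first run after cooling lies higher and has about three times the decay time. The direction of both changes agrees with Eq. (9), although first-sweep anomalies have also been attributed to resonant pairs [15].

For Mylar we have derived the form of Eq. (1), but not the values of $\alpha$ or $F_c$. The high-field data fix only the product $\xi^{1-\alpha}t_r^\alpha$. If all runs shared one rest time, the low-field decay times require $t_r\gtrsim2\times10^4$ s. The high-field $\xi$ would then have to be roughly ten or more times smaller than the low-field one, which we have not derived either.

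A direct test is to vary $t_r$ with everything else fixed. We predict an unchanged slope, with $\tau_0\propto t_r$ in BK7 and $\tau_0\propto t_r^{0.6}$ in Mylar at high fields. A longest tunneling time well below $t_r$ predicts no change.

In conclusion, the dipole gap kinetics under repeated bias sweeps has the exact solution (3). It produces a logarithmic decay whose decay time is independent of temperature and sweep, and it yields the empirical law (1) with its constant slope. The decay time is the rest time between sweeps, whether the slow TSs are reset by level crossings or by structural rearrangements. In a scale-free ensemble, any decay time independent of temperature and field must be proportional to this rest time. The observation of such a time therefore does not by itself establish a process beyond the tunneling model.

---

[1] P. W. Anderson, B. I. Halperin, and C. M. Varma, Philos. Mag. **25**, 1 (1972); W. A. Phillips, J. Low Temp. Phys. **7**, 351 (1972).

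[2] D. J. Salvino, S. Rogge, B. Tigner, and D. D. Osheroff, Phys. Rev. Lett. **73**, 268 (1994).

[3] A. L. Burin, J. Low Temp. Phys. **100**, 309 (1995).

[4] S. Ludwig, P. Nalbach, D. Rosenberg, and D. Osheroff, Phys. Rev. Lett. **90**, 105501 (2003). The first run after cooling is described in note 10 of arXiv:cond-mat/0212164.

[5] S. Ludwig and D. D. Osheroff, Phys. Rev. Lett. **91**, 105501 (2003).

[6] P. Nalbach, D. Osheroff, and S. Ludwig, J. Low Temp. Phys. **137**, 395 (2004).

[7] A. Amir, Y. Oreg, and Y. Imry, Phys. Rev. Lett. **103**, 126403 (2009); Proc. Natl. Acad. Sci. USA **109**, 1850 (2012).

[8] A. Amir, Y. Oreg, and Y. Imry, Annu. Rev. Condens. Matter Phys. **2**, 235 (2011).

[9] T. Grenet and J. Delahaye, arXiv:1105.0984.

[10] L. C. E. Struik, *Physical Aging in Amorphous Polymers and Other Materials* (Elsevier, Amsterdam, 1978).

[11] O. S. Narayanaswamy, J. Am. Ceram. Soc. **54**, 491 (1971).

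[12] Y. Kayanuma, J. Phys. Soc. Jpn. **53**, 108 (1984).

[13] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202**, no. 950 (2009).

[14] A. L. Burin, I. Ya. Polishchuk, P. Fulde, and Y. Sereda, Phys. Rev. Lett. **96**, 025505 (2006).

[15] D. Rosenberg, P. Nalbach, and D. D. Osheroff, Phys. Rev. Lett. **90**, 195501 (2003).
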